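\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\it #2.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The turbulent two-soliton of the half-wave equation]{A short construction of the transient turbulent two-soliton for the cubic half-wave equation}
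\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B40, 35Q41, 35Q51}
\keywords{Half-wave equation, multi-soliton, growth of Sobolev norms, cubic Szeg\H{o} equation, Blaschke product}

\begin{abstract}
G\'erard, Lenzmann, Pocovnicu and Rapha\"el proved that the focusing cubic half-wave equation on the line has two-soliton solutions of small mass whose $H^1$-norm grows at an explicit rate and then stays large for all time. We give a short, self-contained proof of their theorem. Our approximate solution is just the sum of two modulated traveling waves. This suffices because, after conjugating the remainder by the square of a Blaschke product, the energy estimate holds with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the focusing cubic half-wave equation
\begin{equation}\label{hw}
i\pa_tu=|D|u-|u|^2u,\qquad (t,x)\in\R\times\R,\qquad D=-i\pa_x .
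\end{equation}
Complex conjugation turns it into the form $i\pa_tu+|D|u=|u|^2u$ displayed in \cite{GLPR}. Our aim is a simpler proof of the main theorem of that paper.

\subsection{Growth of Sobolev norms and the Szeg\H{o} equation}
For small mass, the conservation laws of \eqref{hw} bound the $H^{1/2}$-norm but leave room for growth in $H^1$. The resonant part of \eqref{hw} is the integrable cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG1,GG2}. Pocovnicu found Szeg\H{o} two-solitons on the line in which one bubble concentrates \cite{Po2}, and deduced growth for the half-wave equation on finite time intervals \cite{Po4}.

G\'erard, Lenzmann, Pocovnicu and Rapha\"el \cite{GLPR} then constructed a two-soliton of \eqref{hw} which follows this mechanism for a while and can be controlled for all later times. Chen \cite{Chen} has recently used their theorem as a building block for solutions with unbounded Sobolev norms. We know of no proof of that theorem other than the original one.

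\subsection{Traveling waves}
The function $e^{it}Q_c((x-(1-c)t)/c)$ solves \eqref{hw} if
\begin{equation}\label{profile}
\Big(\frac{|D|-D}{c}+D+1\Big)Q_c=|Q_c|^2Q_c .
\end{equation}
Such waves were found in \cite{KLR}. We use the branch studied in \cite{GLPR}, where it is indexed by the speed $\beta=1-c$. As $c\to0$ it tends to the Szeg\H{o} soliton $Q(y)=(y+\frac i2)^{-1}$. We construct it directly in Section \ref{s:waves}.

\subsection{Statement of the result}
In the following statement the constants in $\sim$ and $O(\cdot)$ are universal, and $o(1)$ tends to $0$ as $\eta\to0$ for fixed $\delta$, uniformly in $t$.

\begin{theorem}[Transient growth and saturation, {\cite[Theorem 1.2]{GLPR}}]\label{main}
There are a universal $\delta^*>0$ and numbers $\eta^*(\delta)>0$ with the following property. Let $0<\delta<\delta^*$, $0<\eta<\eta^*(\delta)$, and
$$T_0=\eta^{-\delta},\qquad T_{\rm in}=\eta^{-2\delta},\qquad T^-=\delta/\eta .$$
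Then \eqref{hw} has a solution $u\in\mathcal C([T_0,+\infty),H^1)$ which behaves as follows.

\noindent{\rm 1. Initial data.} For all $t\ge T_0$, $\|u(t)\|_{L^2}^2\sim\eta$ and $\||D|^{1/2}u(t)\|_{L^2}^2\sim1$. Moreover
$$\|Du(T_0)\|_{L^2}^2\sim\eta^{-1-2\delta},\qquad \|Du(T_{\rm in})\|_{L^2}^2\sim\eta^{-1-4\delta}.$$
{\rm 2. Turbulent regime.} For $T_0\le t\le T^-$, $\ \|u(t)\|_{H^1}^2=\dfrac{t^2}{\eta}\,(1+O(\sqrt\delta))$.

\noindent{\rm 3. Saturation.} For $t\ge T^-$, $\ \|u(t)\|_{H^1}^2=\eta^{-3}e^{O(|\log\delta|)}$.

\noindent{\rm 4. Compactness.} There is a decomposition
$$u(t,x+t)=\sum_{j=1}^2\sqrt{\om_j}\,e^{i\gamma_j}Q_{c_j}\Big(\frac{\om_j(x-x_j)}{c_j}\Big)+\e(t,x),\qquad \lim_{t\to+\infty}\|\e(t)\|_{H^1}=0,$$
in which $\om_j(t)$ and $c_j(t)$ have positive limits as $t\to+\infty$. The quantities $\om_j$, $\gamma_j/t$, $c_1/\eta$ and $-x_1/(\eta t)$ are $1+o(1)$, while $x_2=o(\eta t)$ and
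\begin{equation}\label{c2law}
c_2=\frac{4\pi\eta}{t^2}(1+O(\sqrt\delta))\ \text{ on }[T_0,T^-],\qquad c_2=\eta^3e^{O(|\log\delta|)}\ \text{ on }[T^-,+\infty).
\end{equation}
\end{theorem}

\subsection{Comments on the result}
\ 

\noindent 1. {\it The statement.} Item 4 is the asymptotic compactness of \cite{GLPR}, and item 3 implies the bound $\eta^{-3}e^{O(1/\delta)}$ given there. In \cite{GLPR} the size of $\|Du(T_{\rm in})\|_{L^2}^2$ is printed as $\eta^{-1-2\delta}$, whereas item 2 forces $\eta^{-1-4\delta}$; this is also noted in \cite{Chen}. We start from the earlier time $T_0$, at which the printed value is attained. The factor $4\pi=\|Q'\|_{L^2}^2$ in \eqref{c2law} normalizes item 2. The proof allows any other positive constant, with the corresponding factor in item 2.

\smallskip
\noindent 2. {\it What is simpler.} The energy estimate of \cite{GLPR} has the form $|\dot\GG|\le C\GG/t+\text{error}$, with an unspecified constant $C$. To close it one needs, as in \cite{KMR}, an approximate solution of arbitrarily high order. Its construction requires a calculus of admissible functions and a weighted inversion of the linearized operator, and the phase shift is then controlled by a second order expansion of the modulation equations. Our energy estimate has the constant $3$, while the uncorrected sum of two waves already allows the energy of the remainder to decay like $t^{-4}$. Together with conservation of momentum, this removes all those steps. A single commutator bound handles the localization, and coercivity is a direct computation. We use no result of \cite{GLPR} and no Lax pair.

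\subsection{Strategy of the proof}
As in \cite{GLPR}, and following Merle \cite{Me} and Martel \cite{Ma}, we solve backwards from an exact sum of two distant waves. The modulated decomposition, the localized momentum and the separate treatment of positive and negative frequencies also come from \cite{GLPR}.

\step{1}{The error} The small bubble sees the large one as a constant field. In the Szeg\H{o} limit, the force exerted by such a field is a tangent vector to the soliton manifold plus a term with negative frequencies; see \eqref{tangent}. This reflects the invariance of rational functions under the Szeg\H{o} flow \cite{GG1,Po2}. It gives the leading modulation equations and shows that the remaining error is small.

\step{2}{The energy estimate} Let $e^{i\theta}$ be the Blaschke product with one zero above each bubble, and let $g$ be the positive frequency part of $e^{-2i\theta}\e$. In terms of $g$, the potential disappears to leading order from both the energy and the equation. For one Szeg\H{o} soliton, this factorization underlies Pocovnicu's coercivity proof \cite[Section 5]{Po3}, and the rotation of the Blaschke product at the rate $|u|^2$ appears in \cite{Po1}.

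Since $g$ hardly moves while the bubbles do, the derivative of $\int\theta|g|^2$ controls the mass of $\e$ near the bubbles. It absorbs the quadratic terms whose constants are unknown. This is a weight in the style of Alinhac \cite{Al}, added to the energy as in the mixed functionals of Rapha\"el and Szeftel \cite{RS}. The idea of tracking the constant produced by a momentum weight is taken from Martel and Merle \cite{MM}. The $H^1$ bound then follows from a modified energy of the kind used by Ozawa and Visciglia \cite{OV}.

\step{3}{The reduced dynamics} Conservation of momentum keeps the two frequencies almost equal. The phase shift therefore obeys a first order equation, which is stable backwards in time. Brouwer's theorem selects the data.

\smallskip
Section \ref{s:waves} constructs the traveling waves. Sections \ref{s:ansatz}, \ref{s:energy} and \ref{s:proof} carry out the three steps.

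\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the $L^2$-norm, $u\cdot w=\Re(u\bar w)$, $(u,w)=\int u\cdot w$ and $\jb y=\sqrt{1+y^2}$. The projectors on positive and negative frequencies are $\Pi_\pm$, with ranges $L^2_\pm$. We set
$$D_\pm=|D|\Pi_\pm,\qquad A=|D|-D=2D_-,\qquad f(u)=|u|^2u,\qquad f'(u)w=2|u|^2w+u^2\bar w .$$
The operator $f'(u)$ is symmetric. Since $H^1(\R)$ is an algebra, \eqref{hw} is locally well posed in $H^1$. A solution continues, and keeps any higher Sobolev regularity, as long as its $H^1$-norm is bounded. The momentum $(Du,u)$ is conserved.

\section{Traveling waves}\label{s:waves}

On functions $w(c,y)$ we define $\La=(\La_1,\dots,\La_4)$ by
$$\La_1w=iw,\qquad \La_2w=-\pa_yw,\qquad \La_3w=c\pa_cw-y\pa_yw,\qquad \La_4w=\tfrac12w+y\pa_yw .$$
These operators give the action of $\pa_\gamma$, $\frac c\om\pa_{x_0}$, $c\pa_c$ and $\om\pa_\om$ on $\sqrt\om\,e^{i\gamma}w(c,\om(x-x_0)/c)$.

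\subsection{The Szeg\H{o} profile}
The function $Q=(y+\frac i2)^{-1}\in L^2_+$ satisfies $Q'=-Q^2$, $yQ=1-\frac i2Q$ and $|Q|^2=i(Q-\bar Q)$. Hence $(D+1)Q=\Pi_+f(Q)$, and by residues
\begin{equation}\label{values}
\|Q\|^2=(DQ,Q)=2\pi,\qquad \|Q'\|^2=4\pi,\qquad \int f(Q)=-2\pi i .
\end{equation}
The four functions $\La Q=(iQ,\ Q^2,\ Q-\frac i2Q^2,\ -\frac12Q+\frac i2Q^2)$ form a real basis of $\C Q+\C Q^2$. For $z\in\C$ we have $if'(Q)z=-2zQ+i\bar zQ^2+2z\bar Q$, that is,
\begin{equation}\label{tangent}
if'(Q)z=\mu(z)\cdot\La Q+2z\bar Q,\qquad \mu(z)=(-2\Im z,\ \Im z,\ -2\Re z,\ 0).
\end{equation}
We shall also use the Blaschke factor
\begin{equation}\label{blaschke}
B=Q/\bar Q=-e^{2i\arctan 2y},\qquad \pa_y(2\arctan2y)=|Q|^2 .
\end{equation}
By Cauchy's formula, an element of $L^2_+$ is orthogonal to $\C Q+\C Q^2$ exactly when its holomorphic extension has a double zero at $i/2$, that is, when it lies in $B^2L^2_+$.

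\begin{lemma}[Nondegeneracy, see \cite{Po3}]\label{kernel}
The kernel of $L=D+1-\Pi_+f'(Q)$ in $H^1\cap L^2_+$ is $\R\,iQ+\R\,Q'$.
\end{lemma}

\begin{proof}
The function $w=\sqrt\om e^{i\gamma}Q(\om(y-x_0)/c)$ solves $(cD+\om)w=\Pi_+f(w)$. Differentiating in the parameters gives $L\La Q=(0,0,-iQ^2,-Q)$. Thus $L$ preserves $\C Q+\C Q^2$ and has the stated kernel there. Being symmetric, $L$ also preserves the orthogonal complement. On that space, \eqref{blaschke} gives
$$(LB^2g,B^2g)=(Dg,g)+\|g\|^2-\Re\int(QBg)^2\ge\|g\|^2,$$
since the square of an element of $L^2_+$ has integral zero.
\end{proof}

\subsection{Existence and decay of $Q_c$}
Set
$$\nu=\frac c{2-c},\qquad F(s)=\int_0^\infty\frac{e^{is\xi}}{(1+\xi)^2}\,d\xi .$$
Clearly $|F|\le F(0)=1$, $|F(s)|\lesssim\jb s^{-1}$ and $|F(s)-F(s')|\lesssim|s-s'|^{1/2}$.

\begin{proposition}[Profile of $Q_c$]\label{waves}
For small $c>0$ there are solutions $Q_c\in H^6$ of \eqref{profile}, smooth in $c$, with the following properties. If $\WW$ is a product of at most five of the operators $\pa_y$, $y\pa_y$, $c\pa_c$, then
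\begin{gather}
\|\WW(Q_c-Q)\|_{L^2\cap L^\infty}\lesssim\sqrt c,\label{close}\\
|\WW Q_c(y)|\lesssim\jb y^{-1}\jb{cy}^{-1}.\label{decay}
\end{gather}
Moreover, for $|y|\ge1$,
\begin{equation}\label{tail}
yQ_c(y)=F(-\nu y)+O(\sqrt c+|y|^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{profile} reads $Q_c=G_c*f(Q_c)$, where
$$G_c=G_0+k_c,\qquad \widehat{G_0}(\xi)=\frac{{\bf 1}_{\xi>0}}{1+\xi},\qquad k_c(y)=\nu G_0(-\nu y).$$

\step{1}{Existence} Let $Y$ be the space of $w$ with $\jb y^l\pa_y^lw\in L^2$ for $l\le6$, and $\mathcal K$ the space of $k$ with $(y\pa_y)^lk\in L^2$ for $l\le6$. By Plancherel and scaling, $G_0\in\mathcal K$ and $\|(c\pa_c)^rk_c\|_{\mathcal K}\lesssim_r\sqrt c$. We have
\begin{equation}\label{leibniz}
\pa_y(k*w)=k*\pa_yw,\qquad y\pa_y(k*w)=\pa_y(yk)*w+k*(y\pa_yw).
\end{equation}
Since $L^2*L^1\subset L^2$, the map $(k,w_1,w_2,w_3)\mapsto k*(w_1\bar w_2w_3)$ is bounded from $\mathcal K\times Y^3$ to $Y$. For small $k\in\mathcal K$ we look for $(w,\lambda)\in Y\times\ker L$ near $(Q,0)$ such that
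$$w=(G_0+k)*f(w)+(D+1)^{-1}\lambda,\qquad (w,iQ)=(w,Q')=0 .$$
Here $(D+1)^{-1}\lambda\in Y$ because $\hat Q$ is a multiple of ${\bf 1}_{\xi>0}e^{-\xi/2}$.

For $k=0$ the pair $(Q,0)$ is a solution. The differential there is Fredholm of index zero, because $w\mapsto G_0*(f'(Q)w)$ is compact on $Y$. Indeed, \eqref{leibniz} reduces this to the fact that $w\mapsto k*(Vw)$ is Hilbert--Schmidt on $L^2$ when $k,V\in L^2$. An element $(w,\lambda)$ of the kernel of the differential satisfies $w\in L^2_+$ and $Lw=\lambda$. Then $\|\lambda\|^2=(w,L\lambda)=0$, and $w=0$ by Lemma \ref{kernel}.

The implicit function theorem now gives a solution which is smooth in $k$. For $k=k_c$ we call it $(Q_c,\lambda)$, and \eqref{close} follows from the chain rule. The difference of the two sides of \eqref{profile} equals $\lambda$. This difference is automatically orthogonal to $iQ_c$ and $Q_c'$, which are close to a basis of $\ker L$. Hence $\lambda=0$.

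\step{2}{Decay} By \eqref{leibniz}, each $\WW Q_c$ is a linear combination of terms $k*(w_1\bar w_2w_3)$, where the $w_i$ are again of the form $\WW Q_c$ and $k=(y\pa_y)^l(c\pa_c)^rG_c$. Such a kernel satisfies
$$\hat k(\xi)=g_+(\xi){\bf 1}_{\xi>0}+g_-(-\xi/\nu){\bf 1}_{\xi<0},\qquad g_+(0)=g_-(0),\qquad |g_\pm^{(n)}(\xi)|\lesssim_n(1+\xi)^{-1-n},$$
uniformly in $c$. Therefore $\|k\|\lesssim1$ and
\begin{equation}\label{yk}
yk(y)=\frac i{2\pi}\int_0^\infty\big(e^{iy\xi}g_+'(\xi)-e^{-i\nu y\xi}g_-'(\xi)\big)d\xi=O(\jb{cy}^{-1}).
\end{equation}
Splitting the convolution integral at $|y'|=|y|/2$, we obtain, for $p>1$,
\begin{equation}\label{conv}
|w|\lesssim\jb y^{-p}\quad\Longrightarrow\quad|k*w|\lesssim\jb y^{-1}\jb{cy}^{-1}+\jb y^{\frac12-p}.
\end{equation}
The bounds in $Y$ give $|\WW Q_c|\lesssim\jb y^{-1/2}$ for all $\WW$. Then \eqref{conv} with $p=3/2$ gives $|\WW Q_c|\lesssim\jb y^{-1}$, and \eqref{conv} with $p=3$ gives \eqref{decay}.

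\step{3}{The tail} Write $yQ_c=(yG_c)*f(Q_c)+G_c*(yf(Q_c))$. The last term is $O(1/|y|)$ by \eqref{conv}. By \eqref{yk}, $yG_c=\frac i{2\pi}(F(-\nu y)-F(y))$. Since $|f(Q_c)|\lesssim\jb y^{-3}$, the bounds on $F$ give
$$(yG_c)*f(Q_c)=\frac i{2\pi}F(-\nu y)\int f(Q_c)+O(\sqrt c+|y|^{-1}).$$
We conclude by \eqref{values} and \eqref{close}.
\end{proof}

\begin{remark}
Step 1 also works with $H^1$ and $L^2$ in place of $Y$ and $\mathcal K$. Local uniqueness then identifies $Q_c$ with the profile of speed $1-c$ in \cite{GLPR}. We do not use this fact.
\end{remark}

\section{The two-bubble approximate solution}\label{s:ansatz}

\subsection{Parameters and scales}
We work with $v(t,x)=u(t,x+t)$, which solves
\begin{equation}\label{eqv}
i\pa_tv=Av-f(v).
\end{equation}
Given parameters $(\gamma_j,x_j,c_j,\om_j)(t)$, $j=1,2$, and a function $w(c,y)$, let
$$\ka_j=\frac{c_j}{\om_j},\qquad y_j=\frac{x-x_j}{\ka_j},\qquad [w]_j=\sqrt{\om_j}\,e^{i\gamma_j}w(c_j,y_j).$$
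Then
\begin{equation}\label{dt}
\pa_t[w]_j=i(\om_j+c_jD)[w]_j+[m_j\cdot\La w]_j,\qquad m_j=\Big(\dot\gamma_j-\om_j,\ \frac{\dot x_j+c_j}{\ka_j},\ \frac{\dot c_j}{c_j},\ \frac{\dot\om_j}{\om_j}\Big).
\end{equation}
We decompose $v=U+\e$, with $U=U_1+U_2$ and $U_j=[Q_c]_j$. By \eqref{profile},
\begin{equation}\label{Uj}
(A+c_jD+\om_j)U_j=f(U_j).
\end{equation}
Set $\Gamma=\gamma_2-\gamma_1$, $X=x_2-x_1$ and $R=X/\eta$. The distance $R$ will serve as a clock. We use four decreasing functions of $R$:
$$h=\eta+\frac1R,\qquad a=\frac1{R(1+\eta R)}=\frac1{R^2h},\qquad \ka=\eta h^2,\qquad \sigma=\frac{\sqrt\ka}{R^2}=ah\sqrt\ka .$$
Here $a$ is the size of the first bubble at $x_2$, $\ka$ is the width of the second bubble, and $\sigma$ will be the size of $\e$. The bootstrap regime is $R\ge T_0/2$ together with
\begin{equation}\label{boot}
|\om_j-1|\le\frac1R,\quad \Big|\frac{c_1}\eta-1\Big|\le\frac1R,\quad \Big|\log\frac{c_2}\ka\Big|\le\frac3\delta,\quad \|\e\|\le\frac{\sqrt\ka}R,\quad \|\pa_x\e\|\le\frac1{\sqrt\ka}.
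\end{equation}

From now on $\delta<1/2$ is fixed. Implicit constants may depend on $\delta$ unless they are called universal, and $o(1)$ tends to $0$ with $\eta$, uniformly in this regime. Thus
$$a\le1/R\le h\lesssim\eta^\delta,\qquad \ka_1\sim\eta,\qquad \ka_2\sim\ka,\qquad \|\e\|_{L^\infty}\lesssim R^{-1/2}=o(1).$$
Let $\rho_j=\jb{y_j}^{-1}\jb{x-x_j}^{-1}$ and $\rho=\rho_1+\rho_2$. By \eqref{decay}, $|[\WW Q_c]_j|\lesssim\rho_j$. We have
\begin{equation}\label{far}
\rho_1\lesssim a\ \text{ if }|x-x_1|\ge X/2,\qquad \rho_2\lesssim ah^2\ \text{ if }|x-x_2|\ge X/2 .
\end{equation}
These two regions cover $\R$, and $\|\rho_j\|\lesssim\sqrt{\ka_j}$. Hence
\begin{equation}\label{overlap}
\|\rho_1\rho_2\|\lesssim a\sqrt\ka,\qquad \|\rho_1^2\rho_2\|\lesssim a^2\sqrt\ka+ah^2\sqrt\eta\lesssim\sigma .
\end{equation}
The field acting on the second bubble is
$$\alpha(t)=U_1(t,x_2(t)),\qquad z=\sqrt{\om_2}\,e^{-i\gamma_2}\alpha=\sqrt{\om_1\om_2}\,e^{-i\Gamma}Q_{c_1}(X/\ka_1).$$
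Since $X/\ka_1=R+O(1)$, Proposition \ref{waves} gives, with a universal constant $C_0$,
\begin{equation}\label{z}
|z|\le C_0a,\qquad R|z|\le1+o(1),\qquad |Rz-e^{-i\Gamma}|\le C_0\sqrt{\eta R}+O(\eta^\delta).
\end{equation}

\subsection{Equation for $\e$}
By \eqref{eqv}, \eqref{dt} and \eqref{Uj},
\begin{equation}\label{eqe}
\pa_t\e=-i(A\e-N)+S-Z=-iH-Z,\qquad H:=A\e-N+iS,
\end{equation}
where $N=f(U+\e)-f(U)$ and
\begin{gather*}
S=i\big(f(U)-f(U_1)-f(U_2)\big)-[\mu(z)\cdot\La Q_c]_2,\\
Z=Z_1+Z_2,\qquad Z_1=[m_1\cdot\La Q_c]_1,\qquad Z_2=[(m_2-\mu(z))\cdot\La Q_c]_2 .
\end{gather*}
We have $f(U)-f(U_1)-f(U_2)=f'(U_1)U_2+f'(U_2)U_1$ and $f'(U_2)\alpha=[f'(Q_c)z]_2$. So \eqref{tangent} gives $S=S^0+S^-$, with $S^-=[2z\bar Q]_2\in L^2_-$ and
\begin{equation}\label{S0}
\begin{gathered}
S^0=if'(U_1)U_2+if'(U_2)(U_1-\alpha)+[r]_2,\\
r=i\big(f'(Q_c)-f'(Q)\big)z-\mu(z)\cdot\La(Q_c-Q).
\end{gathered}
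\end{equation}

\begin{lemma}[Size of the error]\label{error}
In the regime \eqref{boot},
$$\|S^0\|+\ka\|\pa_xS^0\|+\|S^-\|_{H^{-1/2}}\lesssim\sigma,\qquad \||D|^sS^-\|\lesssim a\ka^{\frac12-s}\quad(0\le s\le2).$$
\end{lemma}

\begin{proof}
The last bound is scaling. Since $\ka^{1/3}\le h$, the Sobolev embedding gives
\begin{equation}\label{neg}
|w|\lesssim a\jb{y_2}^{-1}\quad\Longrightarrow\quad\|w\|_{H^{-1/2}}\lesssim\|w\|_{L^{6/5}}\lesssim a\ka^{5/6}\le\sigma,
\end{equation}
and this applies to $S^-$. The first term of $S^0$ is bounded by \eqref{overlap}. The third is $O(a\ka)=O(\sigma)$ in $L^2$ by \eqref{close}. For the second, \eqref{far} and $\rho_2\le\ka_2/|x-x_2|$ show that
\begin{equation}\label{freeze}
|w|\lesssim1\text{ on }\R,\quad |\pa_xw|\lesssim\frac aX\text{ for }|x-x_2|\le\frac X2\quad\Longrightarrow\quad\rho_2|w-w(x_2)|\lesssim ah^2 .
\end{equation}
Taking $w=U_1$, we bound the second term by $ah^2\|\rho_2\|\lesssim\sigma$. The same bounds hold after applying $\ka\pa_x$. The only new term is $i\ka f'(U_2)\pa_xU_1=O(h^2\rho_1\rho_2)$, which is covered by \eqref{overlap}.
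\end{proof}

\subsection{Modulation equations}
Let $e_{jk}=\ka_j^{-1/2}[\La_kQ_c]_j$ and $e^0_{jk}=\ka_j^{-1/2}[\La_kQ]_j\in L^2_+$. By \eqref{close},
\begin{equation}\label{ejk}
\|e_{jk}-e_{jk}^0\|=o(1),\qquad \|\Pi_-e_{jk}\|_{H^{1/2}}\lesssim\sqrt{c_j/\ka_j}\lesssim1 .
\end{equation}
The $8\times8$ matrices $(ie_{j'k'},e_{jk})$ and $(ie^0_{j'k'},e^0_{jk})$ have bounded inverses. Indeed, their off-diagonal blocks are $O((\ka_2/\ka_1)^{1/4})=o(1)$ by the $L^4$--$L^{4/3}$ H\"older inequality. Their diagonal blocks tend to $(i\La_{k'}Q,\La_kQ)$, which is invertible because $\La Q$ is a real basis of a complex space.

We impose the orthogonality conditions
\begin{equation}\label{ortho}
(i\e,[\La_kQ_c]_j)=0,\qquad j=1,2,\quad 1\le k\le4 .
\end{equation}
For $k=1,2$ they say that $(\e,U_j)=(\e,DU_j)=0$. By \eqref{dt} and \eqref{eqe}, the left side of \eqref{ortho} is constant in time if and only if
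\begin{equation}\label{ode}
\big(H-iZ+(\om_j+c_jD)\e,\,e_{jk}\big)+\ka_j^{-1/2}\big(i\e,[m_j\cdot\La\La_kQ_c]_j\big)=0 .
\end{equation}
The last term is $O(|m_j|\|\e\|)$. Write $Z=\sum\zeta_{jk}e_{jk}$, so that
$$\zeta=\big(\sqrt{\ka_1}\,m_1,\ \sqrt{\ka_2}\,(m_2-\mu(z))\big)\in\R^8 .$$
Then \eqref{ode} is a linear system for $\zeta$ with matrix $-(ie_{j'k'},e_{jk})+O(\|\e\|/\sqrt\ka)$, which is invertible under \eqref{boot}. Given $v$, it is thus a locally Lipschitz differential system for the parameters. We \emph{define} the parameters by solving it from a time at which $\e=0$. Then \eqref{ortho} holds.

\begin{lemma}[Modulation equations]\label{mod}
Under \eqref{boot} and \eqref{ortho}, $|\zeta|\lesssim\sigma+o(\|\e\|)$. In particular,
\begin{equation}\label{rough}
|m_1|+|m_2-\mu(z)|=o(1/R),\qquad |m_2|\lesssim1/R,\qquad \dot R=1+O(h).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{Uj} in the parameters shows that $(A+c_jD+\om_j-f'(U_j))e_{jk}$ is a real multiple of $U_j$ or $DU_j$. It is therefore orthogonal to $\e$, and \eqref{ode} becomes
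$$(iZ,e_{jk})=(iS,e_{jk})-(N-f'(U_j)\e,e_{jk})+O(|m_j|\|\e\|).$$
The first term on the right is $O(\sigma)$ by Lemma \ref{error} and \eqref{ejk}. Since $|N-f'(U_j)\e|\lesssim(\rho_{3-j}+|\e|)|\e|$, the second is $o(\|\e\|)$ by \eqref{overlap}. Finally $|m_j|\|\e\|\lesssim|\zeta|/R+a\|\e\|$. This proves the bound on $\zeta$. Hence $|\zeta|=o(\sqrt\ka/R)$, which gives the bounds on $m_j$. The last claim follows from $\dot X=c_1-c_2+O(\ka_1|m_1|+\ka_2|m_2|)$.
\end{proof}

\section{Energy estimates}\label{s:energy}

In this section and in Lemma \ref{reduced}, $v$ solves \eqref{eqv} on an interval $[t_0,t_1]$ on which $R\ge T_0/2$, \eqref{boot} and \eqref{ortho} hold, and
\begin{equation}\label{final}
\e(t_1)=0,\qquad \om_1(t_1)=\om_2(t_1)=1,\qquad c_1(t_1)=\eta .
\end{equation}
Then $v(t)\in H^6$, which justifies the computations. No constant depends on the interval.

\subsection{Localized momentum}
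We interpolate between $c_1$ and $c_2$ with the weight
$$\phi=c_2+(c_1-c_2)\Phi(s),\qquad s=\frac{x-x_2}X,\qquad \Phi(s)=\frac{2s^2}{1+s^2}.$$
It satisfies
\begin{equation}\label{phi}
\phi(x_j)=c_j,\qquad c_2\le\phi\lesssim\eta,\qquad R|\pa_x\phi|\le2+o(1),\qquad R|\pa_t\phi|\le(2+o(1))\phi .
\end{equation}
The third bound follows from $|\Phi'|\le2$. For the last one, write
$$\pa_t\phi=\dot c_2-(c_1-c_2)\frac{\dot R}Rs\Phi'+(\dot c_1-\dot c_2)\Phi-(c_1-c_2)\frac{\dot x_2}X\Phi' .$$
By \eqref{z} and \eqref{rough}, $R|\dot c_2|\le(2+o(1))c_2$. As $0\le s\Phi'\le2\Phi$, the first two terms contribute at most $(2+o(1))\phi/R$. The third is $o(\eta\Phi/R)=o(\phi/R)$. The fourth is $O(c_2\sqrt\Phi/R)=O(h\phi/R)$.

We define the localized momentum operator and the energy norm by
$$P=D_+^{1/2}\phi D_+^{1/2}-D_-^{1/2}\phi D_-^{1/2},\qquad \|\e\|_*^2=\|\e\|^2+\int\phi|D_+^{1/2}\e|^2+2\|D_-^{1/2}\e\|^2 .$$
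Note that $\|\Pi_-\e\|_{H^{1/2}}+\sqrt\ka\,\||D|^{1/2}\e\|\lesssim\|\e\|_*$.

\begin{lemma}[Commutator estimate]\label{comm}
We have $P=\phi D-\frac i2\pa_x\phi+E$, where
$$\|Ew\|+\sqrt X\,\|Ew\|_{L^\infty}\lesssim\|w\|/R .$$
\end{lemma}

\begin{proof}
Here $E=P-\frac12(\phi D+D\phi)$. Constants in $\phi$ do not contribute, so we may replace $\phi$ by $\phi_0=\phi-\phi(\infty)$, for which $|\hat\phi_0(\xi)|\lesssim\eta Xe^{-X|\xi|}$. In Fourier variables $E$ has the kernel $\frac1{2\pi}\hat\phi_0(\xi-\xi')b(\xi,\xi')$, where
$$b={\bf 1}_{\xi\xi'>0}\operatorname{sgn}(\xi)\sqrt{\xi\xi'}-\frac{\xi+\xi'}2,\qquad |b|\le\frac{|\xi-\xi'|^2}{|\xi|+|\xi'|}.$$
Young's inequality gives $\|Ew\|+X\|\pa_xEw\|\lesssim\eta X^{-1}\|w\|$, and the claim follows.
\end{proof}

Next we show that the error is almost transported by the flow of $i(P+1)$. Let
$$\DD=\pa_t-\phi\pa_x-i .$$
By \eqref{dt},
\begin{equation}\label{DD}
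\DD[w]_j=[m_j\cdot\La w]_j+i(\om_j-1)[w]_j+(c_j-\phi)\pa_x[w]_j,\qquad |c_j-\phi|\lesssim\ka_j|y_j|/R .
\end{equation}
Hence $R|\DD[w]_j|\lesssim|w|+|\pa_yw|+|y\pa_yw|+|c\pa_cw|$, and in particular $|\DD U_j|\lesssim\rho_j/R$.

\begin{lemma}[Time derivative of the error]\label{transport}
$\ \big|\big(\e,\,i\pa_tS+(P+1)S\big)\big|\lesssim\sigma\|\e\|_*/R$.
\end{lemma}

\begin{proof}
Since $\phi(x_2)=c_2$, we have
$$\dot\alpha-i\alpha=(\DD U_1)(x_2)+(\dot x_2+c_2)\pa_xU_1(x_2)=(\DD U_1)(x_2)+O(ah^2/R).$$
It follows that $|\dot z|\lesssim a/R$. By \eqref{DD} and \eqref{decay}, we may apply \eqref{freeze} to $w=R\,\DD U_1$. Thus $\rho_2|\DD(U_1-\alpha)|\lesssim ah^2/R$.

The operator $\DD$ obeys the Leibniz rule on products $w_1\bar w_2w_3$. So each of the three bounds for \eqref{S0} in Lemma \ref{error} gains a factor $1/R$ when $\DD$ is applied, and $\|\DD S^0\|\lesssim\sigma/R$. By Lemma \ref{comm}, $i\pa_t+P+1$ differs from $i\DD$ by an operator of norm $O(1/R)$ on $L^2$. This settles $S^0$.

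For $S^-$, write $i\pa_t+P+1=i(\pa_t-c_2\pa_x-i)+(P-c_2D)$. The first operator maps $S^-$ to an element of $L^2_-$ which is $O(a\jb{y_2}^{-1}/R)$, and we use \eqref{neg}. The second contributes
$$-\big(D_-^{1/2}\e,\ (\phi-c_2)D_-^{1/2}S^-\big).$$
Since $|D|^{1/2}\bar Q$ is a multiple of $(y-\frac i2)^{-3/2}$, we have $|D_-^{1/2}S^-|\lesssim a\ka|x-x_2|^{-3/2}$. Therefore $\|(\phi-c_2)D_-^{1/2}S^-\|\lesssim a\ka\eta/X\le\sigma/R$.
\end{proof}

\subsection{Conjugation by the Blaschke product}
By \eqref{blaschke}, $B(y_1)B(y_2)=e^{i\theta}$ with the bounded phase $\theta=2\arctan2y_1+2\arctan2y_2$. We set
$$g=\Pi_+(e^{-2i\theta}\e),\qquad V=|Q(y_1)|^2+|Q(y_2)|^2,\qquad I=\int V|g|^2,\qquad J=\int\theta|g|^2 .$$
Note that $\rho^2\lesssim V\le8$. The following lemma is the main point of the proof.

\begin{lemma}[Coercivity and local decay]\label{gauge}
We have
\begin{gather}
\|\rho\e\|^2\lesssim I+o(\|\e\|_*^2),\qquad (f'(U)\e,\e)=2I+o(\|\e\|_*^2),\label{pot}\\
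\int\phi|D_+^{1/2}\e|^2\ge2I-o(\|\e\|_*^2),\label{kin}\\
\dot J=I+o(\|\e\|_*^2)+O(\sigma\|\e\|_*).\label{ghost}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{rough} and \eqref{phi}, both $\pa_ty_j$ and $\phi\,\pa_xy_j$ are $1+O(\jb{y_j}/R)$. Using \eqref{blaschke}, \eqref{close} and $Q(y_1)Q(y_2)=O(1/R)$, we get, uniformly in $x$,
\begin{equation}\label{V}
\pa_t\theta,\ \ \phi\,\pa_x\theta,\ \ |U|^2\ =\ V+o(1),\qquad U^2=\sum_je^{2i\gamma_j}Q(y_j)^2+o(1).
\end{equation}

\step{1}{Decomposition of $\e$} The function $\tilde\e=e^{2i\theta}g$ is the orthogonal projection of $\e$ on $e^{2i\theta}L^2_+$. By Cauchy's formula, the complement of this space in $L^2_+$ is the complex span of the $Q(y_j)$ and $Q(y_j)^2$, which is the real span of the $e^0_{jk}$. So $\Pi_+\e=\tilde\e+q$, with $q=\sum q_{jk}e^0_{jk}$ and $q_{jk}\in\R$.

By \eqref{ortho} and \eqref{ejk}, $(iq,e^0_{jk})=(i\e,e^0_{jk})=o(\|\e\|)$. Hence $q_{jk}=o(\|\e\|)$. Since $\phi\lesssim\ka_j\jb{y_j}$, this gives
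\begin{equation}\label{q}
\|q\|+\|\phi\,\pa_xq\|=o(\|\e\|).
\end{equation}
Moreover $\|\sqrt V\,\Pi_-\e\|\le\|\sqrt V\|_{L^4}\|\Pi_-\e\|_{L^4}\lesssim\eta^{1/4}\|\e\|_*$. Therefore
\begin{equation}\label{loc}
\|\sqrt V(\e-\tilde\e)\|=o(\|\e\|_*),
\end{equation}
which proves the first part of \eqref{pot}.

\step{2}{The potential} By \eqref{blaschke}, $e^{-2i\theta}Q(y_j)^2$ is the conjugate of $Q(y_j)^2B(y_{3-j})^2$, which is bounded and holomorphic in the upper half-plane. Hence $e^{-2i\theta}Q(y_j)^2\,\overline{\tilde\e}\in L^2_-$. With \eqref{V} and \eqref{loc} we obtain, in $L^2$,
\begin{equation}\label{key}
\Pi_+\big(e^{-2i\theta}f'(U)\e\big)=2\Pi_+(Vg)+o(\|\e\|_*).
\end{equation}
Pairing with $g$ and using \eqref{loc} again gives the second part of \eqref{pot}.

\step{3}{The kinetic energy} By Lemma \ref{comm}, \eqref{q} and an integration by parts, up to errors $o(\|\e\|^2)$,
$$\int\phi|D_+^{1/2}\e|^2=(\phi D\tilde\e,\tilde\e)=(\phi Dg,g)+2\int\phi\,\pa_x\theta\,|g|^2=(Pg,g)+2I .$$
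Since $g\in L^2_+$, we have $(Pg,g)\ge0$. This proves \eqref{kin}.

\step{4}{The equation for $g$} The operator $\Pi_+e^{-2i\theta}$ vanishes on $L^2_-$, hence on $A\e$ and $S^-$. By \eqref{eqe},
$$\pa_tg=\Pi_+e^{-2i\theta}\big(iN-2i(\pa_t\theta)\e+S^0-Z\big).$$
Here $N=f'(U)\e+o(\|\e\|)$ in $L^2$. By \eqref{V}, \eqref{loc} and \eqref{key}, the first two terms cancel up to $o(\|\e\|_*)$. Lemmas \ref{error} and \ref{mod} then give $\|\pa_tg\|\lesssim\sigma+o(\|\e\|_*)$. As $\dot J=\int\pa_t\theta\,|g|^2+2(\theta g,\pa_tg)$, \eqref{ghost} follows from \eqref{V}.
\end{proof}

\subsection{The $H^{1/2}$ estimate}

\begin{proposition}[Energy estimate]\label{energy}
On $[t_0,t_1]$ we have $\|\e\|_*+|\zeta|\lesssim\sigma$.
\end{proposition}

\begin{proof}
Let $\FF=\frac14(|U+\e|^4-|U|^4)-f(U)\cdot\e$. Its gradients with respect to $\e$ and $U$ are $N$ and $N_2=N-f'(U)\e$. Define
$$\GG=\big((A+P+1)\e,\e\big)-2\int\FF+2(iS,\e).$$

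\step{1}{Coercivity} We have $2\int\FF=(f'(U)\e,\e)+o(\|\e\|^2)$. By \eqref{pot} and Lemma \ref{error},
\begin{equation}\label{G}
\GG=(1+o(1))\|\e\|_*^2-2I+O(\sigma\|\e\|_*).
\end{equation}
Since $I\le8\|\e\|^2$, \eqref{kin} gives $(2+\frac18)I\le(1+o(1))\|\e\|_*^2$. Hence
\begin{equation}\label{coerc}
\GG\ge\tfrac1{20}\|\e\|_*^2-C\sigma^2 .
\end{equation}

\step{2}{The energy identity} The gradient of $\GG/2$ in $\e$ is $H+(P+1)\e$, and $\pa_t\e=-iH-Z$. We use $(H,iH)=0$ and the fact that $-iA=2\pa_x$ on $L^2_-$. This gives
\begin{align*}
\dot\GG={}&\int\pa_t\phi\,|D_+^{1/2}\e|^2+\int(2\pa_x\phi-\pa_t\phi)|D_-^{1/2}\e|^2\\
&+2\big(\e,\,i\pa_tS+(P+1)S\big)\\
&+2\big((P+1)\e,iN\big)-2(N_2,\pa_tU)\\
&-2\big(H+(P+1)\e,Z\big).
\end{align*}
By \eqref{phi}, the first line is at least $-(2+o(1))\|\e\|_*^2/R$. The second line is bounded in Lemma \ref{transport}.

For the third line, translation and phase invariance of $\FF$ give
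$$\pa_x\FF=N\cdot\pa_x\e+N_2\cdot\pa_xU,\qquad N\cdot i\e+N_2\cdot iU=0 .$$
So, by Lemma \ref{comm}, half of that line equals
$$\int\pa_x\phi\,\big(\FF-\tfrac12N\cdot\e\big)-(N_2,\DD U)+(E\e,iN).$$
We have $|\FF|+|N||\e|+\rho|N_2|\lesssim\rho^2|\e|^2+|\e|^4$. The first two terms are therefore $O(\|\rho\e\|^2/R)+o(\|\e\|^2/R)$. The last one is bounded by a constant times
$$\|E\e\|_{L^\infty}\|\rho^2\|\|\e\|+\|E\e\|\|\e\|_{L^\infty}^2\|\e\|=o(\|\e\|^2/R),$$
because $\|\rho^2\|\lesssim\sqrt\eta=\sqrt{X/R}$.

For the fourth line, multiply \eqref{ode} by $\zeta_{jk}$ and sum. Since $(iZ,Z)=0$, we find
$$\big(H+(P+1)\e,Z\big)=\sum_j\big(\e,(P-c_jD+1-\om_j)Z_j\big)+O(|\zeta|\|\e\|/R).$$
The sum is also $O(|\zeta|\|\e\|/R)$, by Lemma \ref{comm} and the bound on $c_j-\phi$ in \eqref{DD}.

Collecting these bounds, and using \eqref{pot} and Lemma \ref{mod}, we obtain
\begin{equation}\label{dG}
R\,\dot\GG\ge-(2+o(1))\|\e\|_*^2-CI-C\sigma\|\e\|_* .
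\end{equation}

\step{3}{Conclusion} By \eqref{G} and \eqref{dG}, there is a constant $C_1$ such that
$$\frac d{dt}(R^3\GG)\ge R^2\big((1-o(1))\|\e\|_*^2-C_1I-C\sigma\|\e\|_*\big).$$
We remove the term $I$ by means of \eqref{ghost}. Since $|J|\lesssim\|\e\|^2$,
$$\frac d{dt}\big(R^3\GG+C_1R^2J\big)\ge R^2\big((1-o(1))\|\e\|_*^2-C\sigma\|\e\|_*\big)\ge-CR^2\sigma^2=-\frac{C\ka}{R^2}.$$
We integrate on $[t,t_1]$, using $\e(t_1)=0$, $\dot R\sim1$ and the monotonicity of $\ka$. This gives $\GG+C_1J/R\lesssim\ka R^{-4}=\sigma^2$. We conclude by \eqref{coerc} and Lemma \ref{mod}.
\end{proof}

\subsection{The $H^1$ estimate}
Let $\ell(R)=\int_R^\infty a=\log(1+\frac1{\eta R})$, and note that $a\le\ell$.

\begin{proposition}[Control of the derivative]\label{H1}
On $[t_0,t_1]$ we have $\|\pa_x\e\|\lesssim\eta^{-1/2}\ell(R)$.
\end{proposition}

\begin{proof}
Let $\pa_0=\pa_t-\pa_x$, $\Sigma=S-Z$, and
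$$w_1=\pa_x\e,\qquad w_2=-i(|D|\e-N),\qquad K=\|w_1\|^2+\|w_2\|^2 .$$
Equation \eqref{eqe} reads $\pa_0\e=w_2+\Sigma$. Hence
\begin{align*}
(\pa_0+i|D|-if'(v))w_1&=i(f'(v)-f'(U))\pa_xU+\pa_x\Sigma,\\
(\pa_0+i|D|-if'(v))w_2&=i(f'(v)-f'(U))\pa_0U-i|D|\Sigma+if'(v)\Sigma .
\end{align*}
We have $|v|\lesssim1$ and $|\pa_xU|+|\pa_0U|\lesssim1/\ka$. By Lemma \ref{error} and Proposition \ref{energy}, $\|N\|\lesssim\sigma$ and $\|\Sigma\|+\ka\|\pa_x\Sigma\|\lesssim a\sqrt\ka$. Since $\sigma/\ka=a/\sqrt\eta$, it follows that
$$\tfrac12\dot K=(iv^2,w_1^2+w_2^2)+2(\pa_x\Sigma,\pa_x\e)+O\big(\eta^{-1/2}a(\sqrt K+a)\big).$$
We claim that the two explicit terms obey the same bound as the remainder. For the second one,
$$|(\pa_x\Sigma,\pa_x\e)|\le\|\pa_x(S^0-Z)\|\sqrt K+\||D|^{3/2}S^-\|\|D_-^{1/2}\e\|\lesssim\frac\sigma\ka(\sqrt K+a).$$
In the first one, the products of opposite frequencies cancel:
$$w_1^2+w_2^2=-2(D_+\e)^2-2(D_-\e)^2+2N|D|\e-N^2 .$$
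The terms containing $N$ contribute $O(\sigma\sqrt K+\sigma^2)$. By Plancherel and Cauchy--Schwarz,
\begin{align*}
|(iv^2,(D_\pm\e)^2)|&\lesssim\Big(\iint_{\xi\xi'>0}|\xi|\,|\widehat{v^2}(\xi+\xi')|^2d\xi\,d\xi'\Big)^{1/2}\||D|^{1/2}\e\|\,\|\pa_x\e\|\\
&\lesssim\|\pa_x(v^2)\|\,\frac\sigma{\sqrt\ka}\,\sqrt K\lesssim\frac\sigma\ka\sqrt K .
\end{align*}
Thus $|\dot K|\lesssim\eta^{-1/2}a(\sqrt K+a)$. Since $K(t_1)=0$, the number $M=\sup_{[t,t_1]}\sqrt K$ satisfies $M^2\lesssim\eta^{-1/2}\ell\,(M+\ell)$, with $\ell=\ell(R(t))$. The result follows.
\end{proof}

\section{The reduced dynamics and proof of Theorem \ref{main}}\label{s:proof}

\subsection{The reduced dynamical system}

\begin{lemma}[Sharp modulation equations]\label{reduced}
Under the assumptions of Section \ref{s:energy},
\begin{gather}
|\om_1-1|+|\om_2-1|+|c_1/\eta-1|\lesssim\eta^\delta/R,\qquad \dot R=1+O(h^2),\label{freq}\\
\frac{d\log c_2}{dR}=-2\Re z+O(ah),\qquad \frac{d\Gamma}{dR}=-2\Im z+O(\eta^\delta/R).\label{system}
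\end{gather}
\end{lemma}

\begin{proof}
Proposition \ref{energy} gives $|m_1|\lesssim h/R^2$ and $|m_2-\mu(z)|\lesssim R^{-2}=ah$. Integrating the first bound from \eqref{final}, we get $|\om_1-1|+|c_1/\eta-1|\lesssim h/R$. The formula for $\dot X$ in Lemma \ref{mod} then gives $\dot R=1+O(h^2)$.

For $\om_2$ we use the momentum. Let $p(c)=(DQ_c,Q_c)$. By \eqref{close}, $|p(c)-2\pi|+|cp'(c)|\lesssim\sqrt c$. Splitting the integral at $|x-x_2|=X/2$, we have
$$|(DU_1,U_2)|\lesssim ah^2\|\pa_xU_1\|_{L^1}+\frac aX\sqrt X\,\|U_2\|\lesssim ah=R^{-2}.$$
Moreover $(DU_j,\e)=0$ and $|(D\e,\e)|\lesssim\sigma^2/\ka=R^{-4}$. Hence the conserved momentum is
$$(Dv,v)=\om_1p(c_1)+\om_2p(c_2)+O(R^{-2}).$$
Between $t$ and $t_1$, the term $\om_1p(c_1)$ varies by $O(h/R)$. The factor $p(c_2)$ varies by $O(\sqrt\eta/R)$, since its derivative is $O(a\sqrt\ka)=O(\sqrt\eta/R^2)$. Thus $|\om_2-1|\lesssim(h+\sqrt\eta)/R$, and \eqref{freq} is proved. Now \eqref{system} follows from the definitions of $m_j$ and $\mu(z)$.
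\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $c_*=4\pi\eta/(T^-)^2$, and let $n>T^-$ be an integer. For $(s,\Gamma_0)$ in the rectangle $\mathcal B=[-1/\delta,1/\delta]\times[-n,n]$, we take at time $t_1=0$ the data \eqref{final}, completed by
$$c_2=c_*e^s,\qquad \gamma_1=0,\quad \gamma_2=\Gamma_0,\qquad x_1=-\eta n,\quad x_2=0 .$$
We solve \eqref{eqv} and \eqref{ode} backwards in time, so that $R$ decreases from $n$.

For $R\ge T_0/2$ we have $h\ell\lesssim\eta^\delta|\log\eta|=o(1)$. Hence Propositions \ref{energy} and \ref{H1} and \eqref{freq} strictly improve all the bounds in \eqref{boot} except the one on $c_2$. The solution therefore continues in the regime \eqref{boot} as long as $R>T_0/2$ and $|\log(c_2/\ka)|<3/\delta$.

\step{1}{The saturated regime and the choice of data} For $R\ge T^-$ we have $\delta\le T^-h\le2$. So $|\log(c_*/\ka)|\le\log(4\pi/\delta^2)<1/\delta$ if $\delta^*$ is small. By \eqref{z} and \eqref{system}, the total variation of $\log c_2$ in this range is at most
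\begin{equation}\label{sat}
(2C_0+1)\,\ell(T^-)=(2C_0+1)\log(1+1/\delta)<1/\delta .
\end{equation}
Thus $|\log(c_2/\ka)|<3/\delta$, and the solution reaches $R=T^-$.

Let $(s^-,\Gamma^-)$ be the value of $(\log(c_2/c_*),\Gamma)$ at that moment. It depends continuously on $(s,\Gamma_0)$, because $\dot R>0$. By \eqref{sat} and $|d\Gamma/dR|\le1$, the map
$$(s,\Gamma_0)\longmapsto(s-s^-,\ \Gamma_0-\Gamma^-)$$
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, which we take as our data. Then
\begin{equation}\label{match}
c_2=c_*\quad\text{and}\quad\Gamma=0\qquad\text{when }R=T^- .
\end{equation}
By \eqref{sat}, $c_2=\eta^3e^{O(|\log\delta|)}$ for $R\ge T^-$, with a universal constant.

\step{2}{The turbulent regime} In this step all constants are universal. Let $R\le T^-$ and $\vartheta(R)=\sqrt{\eta R}+\eta^{\delta/2}$, so that $\vartheta\le2\sqrt\delta$ for small $\eta$. By \eqref{z} and \eqref{system},
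$$R\frac{d\Gamma}{dR}=2\sin\Gamma+O(\vartheta),\qquad R\frac{d\log c_2}{dR}=-2\cos\Gamma+O(\vartheta).$$
While $|\Gamma|\le1$ we have $2\sin|\Gamma|\ge|\Gamma|$, and so $\frac d{dR}(|\Gamma|/R)\ge-C\vartheta/R^2$ almost everywhere. By \eqref{match},
$$|\Gamma(R)|\le CR\int_R^{T^-}\frac{\vartheta(r)}{r^2}\,dr\le2C\vartheta(R).$$
Hence $|\Gamma|$ stays below $1$ if $\delta^*$ is small. The second equation now gives $\frac d{dR}\log(R^2c_2)=O(\vartheta/R)$. Since $\int_1^{T^-}\vartheta(r)\,dr/r\le3\sqrt\delta$ for small $\eta$, we obtain
$$c_2=\frac{4\pi\eta}{R^2}\,(1+O(\sqrt\delta)).$$
In particular $c_2/\ka=4\pi+O(\sqrt\delta)$. The bootstrap therefore closes down to $R=T_0/2$.

\step{3}{Passing to the limit} We translate in time and space and rotate the phase so that $R=\gamma_1=\gamma_2=T^-$ and $x_2=0$ at time $t=T^-$. Call the resulting solution $v_n$. We integrate $\dot R=1+O(h^2)$, $\dot x_2=O(\eta h^2)$ and $\dot\gamma_j=1+O(1/R)$ from $T^-$. This gives, uniformly in $n$,
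$$R=t(1+o(1)),\qquad x_2=o(\eta t),\qquad x_1=-\eta t(1+o(1)),\qquad \gamma_j=t(1+o(1)).$$
In particular $v_n$ is defined on $[T_0,n/2]$, and $c_2$ satisfies \eqref{c2law} there.

Fix $\eta$ and let $n\to\infty$. On compact time intervals, $v_n$ is bounded in $H^1$, $\pa_tv_n$ is bounded in $L^2$, and the parameters are bounded in $\mathcal C^1$. By Ascoli's theorem, along a subsequence, the parameters and $v_n$ converge locally uniformly, and $v_n(t)\rightharpoonup v(t)$ in $H^1$ for every $t$. Then $f(v_n(t))\rightharpoonup f(v(t))$ in $H^1$, and Duhamel's formula passes to the limit. So $v\in\mathcal C([T_0,+\infty),H^1)$ solves \eqref{eqv}.

The bounds on the parameters persist, and by weak lower semicontinuity
\begin{equation}\label{remainder}
\|\e\|\lesssim\sqrt\ka\,R^{-2},\qquad \||D|^{1/2}\e\|\lesssim R^{-2},\qquad \|\pa_x\e\|\lesssim\eta^{-1/2}\ell(R).
\end{equation}
Hence $\|\e(t)\|_{H^1}\to0$ as $t\to+\infty$. By \eqref{freq}, $\om_j\to1$ and $c_1\to\eta$. By \eqref{system}, $\log c_2$ varies by $O(\ell(R(t)))$ on $[t,+\infty)$, so $c_2$ has a positive limit. This proves item 4 for $u(t,x)=v(t,x-t)$.

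\step{4}{The norms} We use \eqref{values}, \eqref{close} and \eqref{remainder}, together with $c_2=o(\eta)$ and $h\ell=o(1)$. The mass is carried by $U_1$ and the $H^1$-norm by $U_2$:
$$\|u\|^2=(2\pi+o(1))\eta,\qquad \|Du\|^2=\frac{4\pi+o(1)}{c_2},\qquad \|u\|_{H^1}^2=\frac{4\pi+o(1)}{c_2}.$$
Moreover $\|D_-^{1/2}U\|=o(1)$ and, as in Lemma \ref{reduced}, $(DU,U)=4\pi+o(1)$. So $\||D|^{1/2}u\|^2=4\pi+o(1)$. Items 1, 2 and 3 now follow from \eqref{c2law}. \qed

\end{document}
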